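\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\varepsilon}
\newcommand{\pOm}{\partial\Omega}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Uniqueness of solutions for elliptic eigenvalue problems of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $(-\Delta)^s u=\lambda g(x)f(u)$ in a smooth bounded domain, where $f$ is positive, nondecreasing and convex, and is either superlinear or singular at $1$. We prove that no weak solution exists beyond the extremal parameter $\lambda^*$, and that the extremal solution is the only weak solution at $\lambda^*$. This holds for every $s>0$, with neither logarithmic nor strict convexity of $f$. For $s>1$ a mild condition is placed on the weight $g$. Thus the theorems of Brezis--Cazenave--Martel--Ramiandrisoa and of Martel extend to polyharmonic operators, with Navier conditions on general domains and with Dirichlet conditions on balls. We also prove uniqueness for small $\lambda$ and supercritical $f$ in star-shaped domains, for all spectral powers $0<s<N/2$.
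\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^N$, $N\ge2$, be a smooth bounded domain. This paper concerns the problem
\[
(P)_\lambda\qquad\qquad \LL u=\lambda g(x)f(u)\quad\text{in }\Omega,
\]
where $\lambda>0$, $g\in L^\infty(\Omega)$ and $g>0$ a.e. The operator $\LL$ has order $2s$ and carries homogeneous boundary conditions. Our three models are the following.
\begin{itemize}
\item[(A)] The spectral power $(-\Delta)^s$ of the Dirichlet Laplacian, for any $s>0$. For integer $s$ this is the polyharmonic operator with Navier conditions.
\item[(B)] The fractional Laplacian of $\mathbb{R}^N$, $0<s<1$, with $u=0$ outside $\Omega$.
\item[(C)] The operator $(-\Delta)^s$ in the unit ball with Dirichlet conditions, for any $s>0$. For $s=2$ this is the clamped plate.
\end{itemize}
We consider two classes of nonlinearities:

\smallskip
(R)\quad $f:[0,\infty)\to(0,\infty)$ is continuous, nondecreasing and convex, and $f(t)/t\to\infty$ as $t\to\infty$;

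(S)\quad $f:[0,1)\to(0,\infty)$ is continuous, nondecreasing and convex, and $f(t)\to\infty$ as $t\nearrow1$.

\smallskip
Cowan and Fazly \cite{cf} treated (A) with $s=\frac12$. They obtained uniqueness at the extremal parameter when $f$ is log convex in class (R) or strictly convex in class (S). They also obtained uniqueness for small $\lambda$ in star-shaped domains, when $f$ is supercritical and $g$ vanishes on $\pOm$. Theorem \ref{extremal} below removes both extra convexity assumptions and covers every order. Theorem \ref{small} covers all $0<s<N/2$ and does not require $g$ to vanish on $\pOm$.

\medskip
\textbf{Notation.} We put $a_f=\infty$ in case (R), $a_f=1$ in case (S), and $f=+\infty$ on $[a_f,\infty]$. Also $F(t)=\int_0^tf$, $\delta(x)=\operatorname{dist}(x,\pOm)$ and $d=\operatorname{diam}\Omega$. The letters $c,C$ denote positive constants which may change from line to line, and $X\approx Y$ means $cY\le X\le CY$.

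\subsection{The local eigenvalue problem}

For $-\Delta u=\lambda f(u)$, bounded minimal solutions exist for $\lambda$ below a critical value $\lambda^*$, and they increase to a weak solution $u^*$ at $\lambda^*$. Brezis, Cazenave, Martel and Ramiandrisoa \cite{bcmr} proved that there is no weak solution for $\lambda>\lambda^*$. Martel \cite{martel} proved that $u^*$ is the only weak solution at $\lambda^*$. Both proofs turn an unbounded supersolution $u$ into a better supersolution $\Phi(u)$ with $\Phi$ concave. They rely on the inequality $-\Delta\Phi(u)\ge\Phi'(u)(-\Delta u)$, which fails for operators of order greater than two.

The fourth order results therefore carry additional hypotheses on $f$. For the clamped ball, the exponential was treated in \cite{aggm,ddgm} and $(1-u)^{-2}$ in \cite{cog}. Berchio and Gazzola \cite{bg} introduced a bootstrap for log convex $f$, which excludes weak solutions of the Navier problem for $\lambda>\lambda^*$. For such $f$, uniqueness of $u^*$ was then proved by Luo \cite{luo} for the clamped ball and by Cowan \cite{cowan} for the Navier problem; the latter paper also treats class (S). Log convexity forces at least exponential growth. To our knowledge, neither the theorem of \cite{bcmr} nor that of \cite{martel} was known for the whole class (R) for any of the above operators with $s>1$.

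Uniqueness for small $\lambda$ in supercritical problems comes from a Pohozaev identity for the difference of two solutions. See \cite{mcg,schaaf,eg} for the Laplacian and \cite{cowan} for the bilaplacian.

\subsection{The nonlocal eigenvalue problem}

For $0<s<1$, minimal and extremal solutions were constructed in \cite{cdds} for (A) and in \cite{rs1} for (B). We treat all orders together through the Green function $G(x,y)$ of $\LL$, and write $Gh(x)=\int_\Omega G(x,y)h(y)\,dy$. In Sections 1 and 2, $\LL$ may be any operator with the following property.

\begin{itemize}
\item[(G)] $G$ is symmetric and continuous off the diagonal, and for some $s,\beta>0$,
\[
G(x,y)\approx K(x,y):=\int_{|x-y|}^{2d}\rho^{2s-N-1}k_\rho(x)k_\rho(y)\,d\rho,\qquad k_\rho(x):=\min\Big\{1,\frac{\delta(x)}{\rho}\Big\}^{\beta}.
\]
\end{itemize}
In case (R) we also need \emph{one} of the next two conditions. The first is a maximum principle for $\LL$. The second concerns only the weight.
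\begin{itemize}
\item[(M)] If $h\ge0$, $t>0$ and $Gh\le t$ a.e.\ on $\{h>0\}$, then $Gh\le t$ a.e.\ in $\Omega$.
\item[(W)] $\int_{\Omega\cap B_r(x)}g\ge c\,r^N\|g\|_{L^\infty(\Omega\cap B_r(x))}$ for all $x\in\Omega$ and $0<r\le d$.
\end{itemize}
Condition (W) holds when $g\approx1$, and also when $g\approx|x-x_0|^\alpha$ or $g\approx\delta^\alpha$ with $\alpha>0$.

\begin{lemma}\label{models}
The operators (A), (B), (C) satisfy (G), with $\beta=1$ for (A) and $\beta=s$ for (B) and (C). They satisfy (M) when $s\le1$.
\end{lemma}

\begin{proof}
Symmetry and continuity are standard. Let $\ell=|x-y|$. Integrating only over $[\ell,2\ell]$, or only over $[d,2d]$, gives
\begin{equation}\label{Klow}
K(x,y)\ge c\,\ell^{2s-N}k_\ell(x)k_\ell(y),\qquad K(x,y)\ge c\,\delta(x)^\beta\delta(y)^\beta .
\end{equation}

(A) Here $G=\Gamma(s)^{-1}\int_0^\infty t^{s-1}p_t\,dt$, where $p_t$ is the Dirichlet heat kernel. By \cite{davies,zhang,song}, with $\beta=1$,
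\[
c\,e^{-C\ell^2/\rho^2}\le\frac{\rho^N p_{\rho^2}(x,y)}{k_\rho(x)k_\rho(y)}\le C e^{-c\ell^2/\rho^2}\quad(0<\rho\le2d),\qquad p_t(x,y)\le Ce^{-ct}\delta(x)\delta(y)\quad(t\ge4d^2).
\]
Put $t=\rho^2$. The range $\ell\le\rho\le2d$ contributes a quantity comparable to $K$. Since $k_\rho\le(\ell/\rho)k_\ell$ for $\rho<\ell$, the range $\rho<\ell$ contributes at most $C\ell^{2s-N}k_\ell(x)k_\ell(y)$. The range $\rho>2d$ contributes at most $C\delta(x)\delta(y)$. Now use \eqref{Klow}.

(B) By \cite{chensong,kul}, $G\approx\ell^{2s-N}k_\ell(x)k_\ell(y)$ with $\beta=s$. This is comparable to $K$ because $N>2s$.

(C) Boggio's formula, valid for all $s>0$ by \cite{dg,ajs}, reads
\[
G(x,y)=c_{N,s}\,\ell^{2s-N}\int_0^{(1-|x|^2)(1-|y|^2)/\ell^2}t^{s-1}(1+t)^{-N/2}\,dt .
\]
Let $b=\sqrt{\delta(x)\delta(y)}$. If $b\le4\ell$, then $\delta(x),\delta(y)\le5\ell$, and both $G$ and $K$ are comparable to $b^{2s}\ell^{-N}$. If $b>4\ell$, then $\delta(x)\approx\delta(y)\approx b$, and both are comparable to $\int_\ell^b\rho^{2s-N-1}d\rho$.

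When $s\le1$, the quadratic form $\mathcal{E}$ of $\LL$ is a Dirichlet form. Take $h$ as in (M) and bounded, and put $w=Gh$ and $\psi=(w-t)_+$. Then $\mathcal{E}(\psi,\psi)\le\mathcal{E}(w,\psi)=\int h\psi=0$, so $\psi=0$. For general $h$, apply this to $\min\{h,n\}$ and let $n\to\infty$.
\end{proof}

We split $G$ according to scale. For $h\ge0$ define
\[
A_\rho h(x)=\rho^{-N}k_\rho(x)\int_{\Omega\cap B_\rho(x)}k_\rho h,\qquad T_rh(x)=\int_r^{2d}\rho^{2s-1}A_\rho h(x)\,d\rho ,
\]
so that $Gh\approx T_0h$. Throughout the paper,
\[
\kappa:=N+2\beta,\qquad \vartheta:=\frac{\kappa}{\kappa+2s}\in(0,1).
\]

\begin{lemma}\label{kernel}
Let $h\ge0$ be measurable, $x\in\Omega$ and $0<r\le R\le d$.
\begin{enumerate}
\item[(1)] $c\,\delta(x)^\beta\delta(y)^\beta\le G(x,y)\le C|x-y|^{-\kappa}\delta(x)^\beta\delta(y)^\beta$.
\item[(2)] $Gh(x)\le Cr^{2s}\|h\|_{L^\infty(\Omega\cap B_r(x))}+CT_rh(x)$.
\item[(3)] $T_rh(x)\le C(R/r)^\kappa T_Rh(x)$ and $T_dh(x)\le C\int_\Omega h\delta^\beta$. Hence
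\begin{equation}\label{interp}
Gh\le Cr^{2s}\|h\|_{L^\infty(\Omega)}+Cr^{-\kappa}\int_\Omega h\delta^\beta .
\end{equation}
\item[(4)] If $0<\sigma\le1$ and $z,z'\in\Omega\cap B_r(x)$ satisfy $\delta(z),\delta(z')\ge\sigma r$, then $T_rh(x)\le C_\sigma Gh(z)$ and $G(z,z')\ge c_\sigma r^{2s-N}$.
\item[(5)] $G1$ is bounded and tends to $0$ at $\pOm$. Moreover $G\one_{\{\delta\ge\eta\}}\le C_\eta\delta^\beta$ for $\eta>0$, and $\|G\one_{\{\delta<\eta\}}\|_{L^\infty}\to0$ as $\eta\to0$.
\item[(6)] $Gh$ is lower semicontinuous, and every point at which it is finite is a Lebesgue point of it.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{Klow} and $k_\rho\le(\delta/\rho)^\beta$. Part (2) follows from $k_\rho\le1$.

(3) For $\rho\le\rho'$ we have $A_\rho h\le(\rho'/\rho)^\kappa A_{\rho'}h$. Integrating over $\rho'\in[R,2R]$ gives
\begin{equation}\label{AT}
R^{2s}A_Rh\le CT_Rh .
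\end{equation}
Therefore $\int_r^R\rho^{2s-1}A_\rho h\,d\rho\le C(R/r)^\kappa R^{2s}A_Rh\le C(R/r)^\kappa T_Rh$. The bound on $T_d h$ is immediate.

(4) We have $\delta(x)\le(1+\sigma^{-1})\delta(z)$, and $B_\rho(x)\subset B_{2\rho}(z)$ for $\rho\ge r$. So $A_\rho h(x)\le C_\sigma A_{2\rho}h(z)$ for $r\le\rho\le d$. For $\rho>d$ every ball of radius $\rho$ centred in $\Omega$ contains $\Omega$, so $A_\rho h(x)\le C_\sigma A_\rho h(z)$. This proves the first bound. For the second, restrict the integral defining $K(z,z')$ to $[a,2a]$, where $a=\min\{2r,d\}$.

(5) We have $G1(x)\le C\int_0^{2d}\rho^{2s-1}k_\rho(x)\,d\rho$, which gives the first statement. The second follows from (1) when $\delta(x)<\eta/2$, and from the first otherwise. The third follows from \eqref{interp}.

(6) Semicontinuity is Fatou's lemma. Let $4r\le\delta(x)$. For $z\in B_r(x)$, part (4) with the roles of $x$ and $z$ exchanged gives $T_rh(z)\le CGh(x)$. For $\rho\le r$ we have $\int_{B_r(x)}A_\rho h\le C\int_{B_{2r}(x)}h=Cr^NA_{2r}h(x)$, because $k_{2r}=1$ on $B_{2r}(x)$. With \eqref{AT} we obtain
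\begin{equation}\label{mean}
r^{-N}\int_{B_r(x)}Gh\le C\,Gh(x).
\end{equation}
Now suppose $Gh(x)<\infty$, so that $h\delta^\beta\in L^1$. Write $h=h_1+h_2$ with $h_1=h\one_{B_\eta(x)}$. By (1) and dominated convergence, $Gh_2$ is continuous at $x$. Applying \eqref{mean} to $h_1$ gives
\[
\limsup_{r\to0}r^{-N}\int_{B_r(x)}|Gh-Gh(x)|\le C\,Gh_1(x),
\]
and the right hand side tends to $0$ with $\eta$.
\end{proof}

\begin{dfn}
A measurable function $u\ge0$, finite a.e., is a \emph{weak supersolution} of $(P)_\lambda$ if $u\ge\lambda G(gf(u))$ a.e. It is a \emph{weak solution} if equality holds a.e. A solution or supersolution is \emph{regular} if $\|u\|_{L^\infty}<a_f$.
\end{dfn}

By Lemma \ref{kernel}(1), a weak supersolution satisfies $gf(u)\delta^\beta\in L^1(\Omega)$, and so $u<a_f$ a.e. Weak solutions are usually defined by duality, which requires $\int u\psi=\lambda\int gf(u)G\psi$ for $\psi\in C_c^\infty(\Omega)$. By Fubini's theorem, such functions are weak solutions in our sense. In particular our class contains that of \cite{cf}, and our regular solutions are the regular energy solutions of \cite{cf}.

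We will repeatedly use monotone iteration. If $(P)_\lambda$ has a weak supersolution, then the sequence $w_0=0$, $w_{n+1}=\lambda G(gf(w_n))$ increases to a weak solution which lies below every weak supersolution. We call it the \emph{minimal solution}. Set
\[
\lambda^*:=\sup\{\lambda>0:\ (P)_\lambda\text{ has a regular solution}\}.
\]

\begin{lemma}\label{basic}
We have $0<\lambda^*<\infty$. For $0<\lambda<\lambda^*$ the minimal solution $u_\lambda$ is regular and nondecreasing in $\lambda$, and $u_\lambda\le C\lambda$ for small $\lambda$. The limit $u^*:=\lim_{\lambda\nearrow\lambda^*}u_\lambda$ is the minimal weak solution of $(P)_{\lambda^*}$.
\end{lemma}

\begin{proof}
For small $\lambda$ the constant $\frac12$ is a regular supersolution, and then $u_\lambda\le\lambda f(\frac12)Gg$. A supersolution for one parameter is a supersolution for all smaller ones. This gives the statements about $u_\lambda$.

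Let $I_\lambda=\int gf(u_\lambda)\delta^\beta$. By Lemma \ref{kernel}(1), $u_\lambda\ge t_\lambda:=c\lambda I_\lambda$ on a fixed ball compactly contained in $\Omega$. Hence $I_\lambda\ge cf(t_\lambda)$, that is, $\lambda f(t_\lambda)\le Ct_\lambda$. Since $t/f(t)$ is bounded, $\lambda^*<\infty$. By (R) or (S), $t_\lambda$ stays bounded as $\lambda\nearrow\lambda^*$, and so does $I_\lambda$. Monotone convergence gives $u^*=\lambda^*G(gf(u^*))$ and $gf(u^*)\delta^\beta\in L^1$. Then $u^*\in L^1_{\rm loc}$ by Lemma \ref{kernel}(5) and the symmetry of $G$. Finally, a weak supersolution of $(P)_{\lambda^*}$ lies above each $u_\lambda$, hence above $u^*$.
\end{proof}

\section{Uniqueness of the extremal solution}

\begin{thm}\label{extremal}
Assume (G). Let $f$ satisfy (S), or let $f$ satisfy (R) and assume one of (M), (W). Then:
\begin{enumerate}
\item[(1)] for $\lambda>\lambda^*$, problem $(P)_\lambda$ has no weak supersolution, and in particular no weak solution;
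\item[(2)] $u^*$ is the only weak solution of $(P)_{\lambda^*}$.
\end{enumerate}
\end{thm}

For $g=1$ the theorem thus applies to all the operators (A), (B), (C) and to every $f$ in class (R) or (S). For $s\le1$, or in class (S), it applies to every bounded positive weight, so it contains Theorem 1 of \cite{cf}. We do not know whether (W) can be dropped when $s>1$ and $f$ satisfies (R).

The main new ingredient is the next estimate, which takes the place of the concave change of unknown. Its point is that the exponent $\vartheta$ is smaller than $1$.

\begin{prop}\label{trunc}
Assume (G), (R) and (W), and let $U$ be a weak supersolution of $(P)_\lambda$. There exist $b,t_0\ge1$ such that
\begin{equation}\label{key}
\lambda\, G\big(g\min\{f(U),Mf(t)\}\big)\le b\,M^\vartheta t\quad\text{in }\Omega,\qquad\text{for all }t\ge t_0,\ M\ge1 .
\end{equation}
\end{prop}

\begin{proof}
Absorb $\lambda$ into $g$ and put $h=gf(U)$. Since $f$ is convex and superlinear, there is $t_0\ge1$ such that $f(t)/t$ is nondecreasing on $[t_0,\infty)$. Fix $x\in\Omega$ and $t\ge t_0$, and define
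\[
m(r)=r^{2s}\|g\|_{L^\infty(\Omega\cap B_r(x))}.
\]
No constant below depends on $x$, $t$ or $M$. We first show that there is $c_1>0$ such that, for $0<R\le d$,
\begin{equation}\label{claim}
c_1m(R)f(t)\ge2t\quad\Longrightarrow\quad T_Rh(x)\le Ct .
\end{equation}

As $\Omega$ is smooth, $\Omega\cap B_R(x)\cap\{\delta<\sigma R\}$ has measure at most $C\sigma R^N$. By (W) we can therefore fix $\sigma$ so that the set $E=\Omega\cap B_R(x)\cap\{\delta\ge\sigma R\}$ satisfies $\int_Eg\ge cR^{N-2s}m(R)$. Let $a<\infty$ be the essential infimum of $U$ on $E$. By Lemma \ref{kernel}(4), for a.e.\ $z\in E$,
\[
U(z)\ge f(a)\int_EG(z,z')g(z')\,dz'\ge c_1m(R)f(a).
\]
This defines $c_1$, and it gives $a\ge c_1m(R)f(a)$. Assume the hypothesis of \eqref{claim}. If $a\ge t$, then $a\ge c_1m(R)\,a f(t)/t\ge2a$, which is absurd. So $a<t$, and some $z\in E$ satisfies $Gh(z)\le U(z)<t$. Lemma \ref{kernel}(4) now yields \eqref{claim}.

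Let $R$ be the largest of the radii $2^{-j}d$, $j\ge0$, for which $c_1m(R)f(t)<2t$. If $R=d$, then $T_Rh(x)\le C\int h\delta^\beta\le Ct$. Otherwise \eqref{claim} applies to $2R$, and Lemma \ref{kernel}(3) gives $T_Rh(x)\le CT_{2R}h(x)\le Ct$. Thus in both cases
\[
m(R)f(t)\le Ct\qquad\text{and}\qquad T_Rh(x)\le Ct .
\]
For $0<\eta\le1$ we have $m(\eta R)\le\eta^{2s}m(R)$. Parts (2) and (3) of Lemma \ref{kernel}, with $r=\eta R$, give
\[
G\big(\min\{h,Mf(t)g\}\big)(x)\le CMf(t)m(\eta R)+CT_{\eta R}h(x)\le Ct\,(M\eta^{2s}+\eta^{-\kappa}).
\]
Take $\eta=M^{-1/(\kappa+2s)}$.
\end{proof}

\begin{cor}\label{conseq}
Under the hypotheses of Proposition \ref{trunc}, the following hold.
\begin{enumerate}
\item[(1)] $(P)_{\mu\lambda}$ has a regular solution for every $0<\mu<1$.
\item[(2)] Either $(P)_\lambda$ has a regular solution, or there are $p\in(1,\frac32]$ and $t_1>0$ such that
\begin{equation}\label{AR}
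f((1-\eta)t)\le(1-p\eta)f(t)\qquad\text{for all }t\ge t_1,\ 0<\eta\le\tfrac12 .
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
Again take $\lambda=1$.

(1) Let $u\le U$ be the minimal solution of $(P)_\mu$. We claim that for each $n\ge0$ there is a constant $C_n$ with
\[
f(u)\le\mu^nf(U)+C_n .
\]
This is clear for $n=0$. If it holds for $n$, then $u=\mu G(gf(u))\le\mu^{n+1}U+C'$ for some constant $C'$. By convexity, $f(u)\le\mu^{n+1}f(U)+f\big(C'/(1-\mu^{n+1})\big)$, which proves the claim.

Fix $n$ so that $\theta=\mu^n$ satisfies $b\,\theta^{1-\vartheta}\le\frac12$. For $t\ge t_0$ let $w=\min\{u,t\}$. Then
\[
f(w)\le\theta\min\{f(U),\theta^{-1}f(t)\}+C_n,
\]
so \eqref{key} with $M=\theta^{-1}$ gives $\mu G(gf(w))\le\frac t2+C_n\|Gg\|_{L^\infty}$. For large $t$ this is at most $t$. Also $\mu G(gf(w))\le u$. Hence $w$ is a regular supersolution of $(P)_\mu$.

(2) Suppose that $b\,(f(t')/f(t))^\vartheta t\le t'$ for some $t'\ge t\ge t_0$. Then \eqref{key} with $M=f(t')/f(t)$ shows that $\min\{U,t'\}$ is a regular supersolution.

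Otherwise $f(\Lambda t)\ge(\Lambda/b)^{1/\vartheta}f(t)$ for all $\Lambda\ge1$ and $t\ge t_0$. Since $\vartheta<1$, we can fix $\Lambda\ge2$ with $f(\Lambda t)\ge2\Lambda f(t)$ for $t\ge t_0$. Let $t\ge t_1:=\Lambda t_0$, and write $(1-\eta)t=(1-\eta')t+\eta't/\Lambda$ with $\eta'=\eta\Lambda/(\Lambda-1)\le1$. Convexity gives
\[
f((1-\eta)t)\le\Big(1-\eta'+\frac{\eta'}{2\Lambda}\Big)f(t),
\]
which is \eqref{AR} with $p=\frac{2\Lambda-1}{2\Lambda-2}$.
\end{proof}

Inequality \eqref{AR} implies $tf'(t)\ge pf(t)$ for $t\ge t_1$, where $f'$ is the left derivative. Taking $U=u^*$ we obtain a by-product: under (G), (R) and (W), the extremal solution is bounded in every dimension whenever $\liminf_{t\to\infty}tf'(t)/f(t)=1$.

As in \cite{martel,cf}, Theorem \ref{extremal} rests on the fact that an additive gain in the equation can be exchanged for a larger parameter. The proof of this fact closes the section.

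\begin{lemma}\label{exist}
Under the hypotheses of Theorem \ref{extremal}, let $\lambda,\E>0$. If $\LL u=\lambda g\,(f(u)+\E)$ has a weak supersolution, then $\lambda<\lambda^*$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{extremal}.}
(1) A weak supersolution of $(P)_\lambda$ with $\lambda>\lambda^*$ is a weak supersolution of $\LL u=\lambda^*g(f(u)+\E)$, where $\E=(\lambda/\lambda^*-1)f(0)$. This contradicts Lemma \ref{exist}.

(2) Absorbing $\lambda^*$ into $g$, we may assume $\lambda^*=1$. Write $u=u^*$ and suppose that $v$ is a different weak solution. We define both functions at every point by $u=G(gf(u))$ and $v=G(gf(v))$. By minimality $v\ge u$, and $f(v)-f(u)$ does not vanish a.e. Lemma \ref{kernel}(1) then gives
\begin{equation}\label{gap}
v\ge u+c\,\delta^\beta\quad\text{everywhere in }\Omega .
\end{equation}

\emph{Step 1: for a.e.\ $x$, the function $f$ is affine on $[u(x),v(x)]$.} Following \cite{martel}, put $z=\frac12(u+v)$ and $k=\frac12(f(u)+f(v))-f(z)\ge0$. We must show that $k=0$ a.e. If not, then
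\[
z=G(gf(z))+G(gk)\ge G(gf(z))+c\,\delta^\beta .
\]
We cannot simply compare $G(gk)$ with $Gg$, because $Gg/\delta^\beta$ can be unbounded, as happens for (A) with $s\le\frac12$. We use a function that absorbs the boundary layer instead. Let $M=f(\frac12)+1$ and $w=MG(g\one_{\{\delta<\eta\}})$, with $\eta$ so small that $w\le\frac12$. By Lemma \ref{kernel}(5),
\[
G\big(g(f(w)+1)\big)\le MGg\le w+C\delta^\beta .
\]
For $\tau=(1-\E)z+\E w$, convexity gives
\[
G\big(g(f(\tau)+\E)\big)\le(1-\E)(z-c\,\delta^\beta)+\E(w+C\delta^\beta).
\]
The right hand side is at most $\tau$ when $\E$ is small. Lemma \ref{exist} then gives $1<\lambda^*$, a contradiction.

If $f$ is strictly convex, this already contradicts \eqref{gap}. In general we must show that $u$ and $v$ cannot jump from one affine piece of $f$ to another, although they are not known to be continuous. Let $Z$ be the set of $a\in(0,a_f)$ such that $f$ is affine in no neighbourhood of $a$. By (R) or (S), $\sup Z=a_f$. By Step 1, for each $a\in Z$,
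\begin{equation}\label{nojump}
u\ge a\quad\text{a.e.\ on }\{v>a\}.
\end{equation}

\emph{Step 2: if $a\in Z$ and $\{u<a\}$ has positive measure, then $v\le a$ in $\Omega$.} The set $E=\{v\le a\}$ is nonempty by \eqref{nojump}, and relatively closed by Lemma \ref{kernel}(6). Suppose $E\ne\Omega$. Since $\Omega$ is connected, some point of $\Omega\setminus E$ is closer to $E$ than to $\pOm$. Hence there is an open ball $B\subset\Omega\setminus E$ whose boundary contains a point $x_0\in E$.

As $u(x_0)\le a$, Lemma \ref{kernel}(6) shows that $x_0$ is a Lebesgue point of $u$. The ball $B$ has density $\frac12$ at $x_0$, and $u\ge a$ a.e.\ in $B$ by \eqref{nojump}. Therefore $u(x_0)\ge a$. Now \eqref{gap} gives $v(x_0)>a$, which contradicts $x_0\in E$.

\emph{Step 3: conclusion.} Since $u<a_f$ a.e.\ and $\sup Z=a_f$, Step 2 applies to some $a\in Z$. So $v$ is regular, and $u\le v\le CG1$ tends to $0$ at $\pOm$. Consequently Step 2 applies to every $a\in Z$. This means that $f(t)=f(0)+qt$ on $[0,\sup v]$ for some $q\ge0$. With $\psi=v-u$ we then have
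\[
\psi=qG(g\psi),\qquad u=f(0)Gg+qG(gu).
\]
Multiply the second identity by $g\psi$ and integrate. The first identity and the symmetry of $G$ give $f(0)\int g\psi\,Gg=0$. This contradicts \eqref{gap}. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma \ref{exist}.}
Take $\lambda=1$ and write $f_\E=f+\E$, which belongs to the same class as $f$. Let $\tau$ be the minimal solution of $\LL u=gf_\E(u)$. Thus $\tau=Gh$ with $h=gf_\E(\tau)$. We will use the following observation:
\begin{equation}\label{suff}
\text{if $\LL u=gf_{\E'}(u)$ has a regular supersolution $w$ for some $\E'>0$, then $\lambda^*>1$.}
\end{equation}
Indeed, $w$ is then a regular supersolution of $(P)_{\lambda'}$ with $\lambda'=1+\E'/f(\|w\|_{L^\infty})$.

\emph{Case 1: (S).} We rescale as in \cite{cog,cf}. For $0<\mu<1$ we have $\mu\tau\le\mu$, and $f(\mu\tau)\le\mu f(\tau)+(1-\mu)f(0)$. So \eqref{suff} applies with $w=\mu\tau$ and $\E'=\mu\E-(1-\mu)f(0)$, which is positive for $\mu$ near $1$.

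\emph{Case 2: (R) and (W).} Apply Corollary \ref{conseq}(2) to $f_\E$. In the first alternative, \eqref{suff} finishes the proof. In the second, $f_\E$ satisfies \eqref{AR}. Choose $\eta\in(0,\frac12]$ with $p\eta f_\E(t_1)\le\E$. Then
\[
f((1-\eta)t)\le(1-p\eta)f_\E(t)\qquad\text{for all }t\ge0 .
\]
For $t\ge t_1$ this follows from \eqref{AR}, and for $t\le t_1$ it follows from $f((1-\eta)t)\le f_\E(t)-\E$. Hence $(1-\eta)\tau$ is a weak supersolution of $(P)_{\lambda'}$, where $\lambda'=\frac{1-\eta}{1-p\eta}>1$. Corollary \ref{conseq}(1) gives $\lambda^*\ge\lambda'>1$.

\emph{Case 3: (R) and (M).} Let $f_\E(t)\ge1$. Using \eqref{interp} with $r=d\,f_\E(t)^{-1/(\kappa+2s)}$, we get
\[
G\big(gf_\E(\min\{\tau,t\})\big)\le Cf_\E(t)^\vartheta .
\]
If the right hand side is at most $t$ for one such $t$, then \eqref{suff} applies to $w=\min\{\tau,t\}$. Otherwise $f_\E(t)\ge ct^{1/\vartheta}$ for large $t$, so that $\int_0^\infty dt/f(t)<\infty$.

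In that situation we use the concave function of \cite{bcmr,martel}, defined by
\[
\int_0^{\Phi(t)}\frac{d\xi}{f_{\E/2}(\xi)}=\int_0^t\frac{d\xi}{f_\E(\xi)} .
\]
It is bounded, because $\int_0^\infty d\xi/f_\E<\int_0^\infty d\xi/f_{\E/2}$. Moreover $\Phi(t)\le t$, the derivative $\Phi'=f_{\E/2}(\Phi)/f_\E$ is positive and locally Lipschitz, and
\[
\Phi''(t)=\frac{f_{\E/2}(\Phi(t))}{f_\E(t)^2}\big(f'(\Phi(t))-f'(t)\big)\le0\quad\text{a.e.}
\]
So $\Phi'(\infty)=0$, and with $d\nu=-\Phi''(t)\,dt$ we have $\Phi'(\xi)=\nu([\xi,\infty))$ and $\Phi(\xi)=\int\min\{\xi,t\}\,d\nu(t)$.

For each $t>0$ we have $G(h\one_{\{\tau\le t\}})\le\tau$. By (M), it follows that $G(h\one_{\{\tau\le t\}})\le\min\{\tau,t\}$ a.e. Integrating with respect to $\nu$ gives
\[
G\big(gf_{\E/2}(\Phi(\tau))\big)=G\big(h\,\Phi'(\tau)\big)\le\Phi(\tau).
\]
Thus \eqref{suff} applies to $w=\Phi(\tau)$. \hfill$\Box$

\section{Uniqueness of solutions for small $\lambda$}

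In this section $\LL$ is the spectral operator (A), $f\in C^2([0,a_f))$, and $g\in C^1(\overline\Omega)$ is positive in $\Omega$. We use the following interior estimates, in which $C^\alpha$ stands for $C^{1,\alpha-1}$ when $1<\alpha<2$.

\begin{prop}[\cite{cdds,cs}]\label{reg}
Let $0<s<1$ and $h\in L^\infty(\Omega)$. Then $Gh\in C^\alpha_{\rm loc}(\Omega)$ for $0<\alpha<\min\{1,2s\}$. If also $h\in C^\alpha_{\rm loc}(\Omega)$, where $0<\alpha<1$ and $\alpha+2s\in(0,2)\setminus\{1\}$, then $Gh\in C^{\alpha+2s}_{\rm loc}(\Omega)$.
\end{prop}

Iterating, we see that regular solutions lie in $C^1(\Omega)$. This is also true for $s\ge1$, since a regular solution is then $(-\Delta)^{-1}$ of a bounded function. By Lemma \ref{kernel}(5), regular solutions extend continuously by zero to $\pOm$. Their gradients may be unbounded when $s\le\frac12$.

\begin{thm}\label{small}
Let $0<s<N/2$, let $\Omega$ be star-shaped with respect to $0\in\Omega$, and assume that $\gamma:=\sup_\Omega\frac{x\cdot\nabla g}{g}$ is finite. Suppose that $f$ satisfies (S), or that $f$ satisfies (R) and
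\begin{equation}\label{super}
\limsup_{t\to\infty}\frac{F(t)}{tf(t)}<\frac{N-2s}{2(N+\gamma)} .
\end{equation}
Then, for all sufficiently small $\lambda>0$, the only regular solution of $(P)_\lambda$ is $u_\lambda$.
\end{thm}

The case $s=\frac12$ with $g=0$ on $\pOm$ is Theorem 2 of \cite{cf}, and the case $s=2$ with $g=1$ is in \cite{cowan}. Pohozaev identities for spectral fractional powers appear in \cite{bcp,bbgt,resolvent}. We derive the inequality we need from dilations, in the spirit of \cite{rs2}. We apply them to the Green function, which requires no regularity at the boundary and works in every order. The last step of the proof follows \cite{cowan,cf}.

\medskip
\noindent\textbf{Proof.}
Write $Dw=x\cdot\nabla w$, and $w^\rho(x)=w(\rho x)$ for $\frac12\le\rho<1$. Since $\rho\Omega\subset\Omega$, domain monotonicity and scaling of the heat kernel give $G(\rho x,\rho y)\ge\rho^{2s-N}G(x,y)$. Hence
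\begin{equation}\label{dil}
(Gh)^\rho\ge\rho^{2s}G(h^\rho)\qquad\text{for }h\ge0 .
\end{equation}

Let $X$ be the set of $w\in C(\overline\Omega)\cap C^1(\Omega)$ with $Dw\in L^1(\Omega)$ and $w=0$ on $\pOm$. For $w\in X$,
\begin{equation}\label{Dw}
\frac{w-w^\rho}{1-\rho}\to Dw\ \text{ in }L^1(\Omega)\ \text{ as }\rho\to1,\qquad \int_\Omega Dw=-N\int_\Omega w .
\end{equation}
The first statement follows from $w-w^\rho=\int_\rho^1(Dw)^\xi\,\frac{d\xi}{\xi}$ and the continuity of dilations in $L^1$. For the second, note that
\[
\int_\Omega(w-w^\rho)=(1-\rho^{-N})\int_{\rho\Omega}w+\int_{\Omega\setminus\rho\Omega}w .
\]
The last term is $o(1-\rho)$, because $\Omega\setminus\rho\Omega$ has measure $O(1-\rho)$ and lies within distance $O(1-\rho)$ of $\pOm$.

\emph{Step 1: every regular solution $u$ belongs to $X$, and $Du_\lambda\le C\lambda$ for small $\lambda$.} Let $e_\rho=(u-u^\rho)_+$. By \eqref{dil},
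\begin{equation}\label{erho}
u-u^\rho\le\lambda G\big(gf(u)-\rho^{2s}g^\rho f(u^\rho)\big)\le C_1\lambda\,\big(Ge_\rho+1-\rho\big),
\end{equation}
where $C_1$ depends on $u$ only through an upper bound, less than $a_f$, for $\|u\|_{L^\infty}$. For $u=u_\lambda$ and small $\lambda$, we may absorb the term $Ge_\rho$. This gives $\|e_\rho\|_{L^\infty}\le C\lambda(1-\rho)$, and so $Du_\lambda\le C\lambda$.

For a general $u$, choose $\eta$ with $C_1\lambda\|G\one_{\{\delta<\eta\}}\|_{L^\infty}\le\frac12$. Since $u\in C^1(\Omega)$, we have $e_\rho\le C(1-\rho)$ on $\{\delta\ge\eta\}$ for $\rho$ near $1$. Then \eqref{erho} gives $\|e_\rho\|_{L^\infty}\le C(1-\rho)$, with $C$ now depending on $u$. Therefore
\[
\int_\Omega|u-u^\rho|=2\int_\Omega e_\rho+\int_\Omega(u^\rho-u)\le 2\int_\Omega e_\rho+(\rho^{-N}-1)\int_\Omega u\le C(1-\rho),
\]
and $Du\in L^1$ by Fatou's lemma. From now on, constants are independent of $u$ and of small $\lambda$.

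\emph{Step 2: a Pohozaev inequality.} Let $u$ be a regular solution. Put $v=u-u_\lambda\ge0$ and $h=\lambda g(f(u)-f(u_\lambda))\ge0$, so that $v=Gh$. Define the nonnegative functions
\[
P=(f(u)-f(u_\lambda))v,\qquad Q=F(u)-F(u_\lambda)-f(u_\lambda)v,\qquad S=f(u)-f(u_\lambda)-f'(u_\lambda)v .
\]
By Step 1 and the chain rule, $v$, $h$, $hv$ and $gQ$ belong to $X$. From \eqref{dil} and the symmetry of $G$ we get $\int hv^\rho\ge\rho^{2s}\int vh^\rho$. Subtract $\int hv$, divide by $1-\rho$ and let $\rho\to1$. By \eqref{Dw},
\[
-\int_\Omega h\,Dv\ge-\int_\Omega v\,Dh-2s\int_\Omega hv=\int_\Omega h\,Dv+(N-2s)\int_\Omega hv .
\]
With $a:=\frac{N-2s}{2}$, this says $a\int hv\le-\int h\,Dv$. On the other hand,
\[
\lambda D(gQ)=h\,Dv+\lambda Q\,Dg+\lambda gS\,Du_\lambda .
\]
Integrate this, and use \eqref{Dw}, $Dg\le\gamma g$ and $Du_\lambda\le C\lambda$. Since $hv=\lambda gP$, we obtain
\begin{equation}\label{poh}
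a\int_\Omega gP\le\int_\Omega g\big\{(N+\gamma)Q+C\lambda S\big\}.
\end{equation}

\emph{Step 3: conclusion.} Note that $\gamma\ge0$, since $0\in\Omega$. In case (S) we have $F(t)\le F(t')+(1-t')f(t)$ for $t'<t<1$, so $F(t)/f(t)\to0$ as $t\nearrow1$. In both cases we can therefore fix $\alpha>0$, $\theta\in(0,1)$ and $T\in(\frac12,a_f)$ such that
\[
F(t)\le\alpha tf(t)\quad\text{on }[T,a_f),\qquad (N+\gamma)\alpha<\theta a\Big(1-\frac{f(1/2)}{f(T)}\Big).
\]
Let $\lambda$ be so small that $u_\lambda\le C\lambda\le\frac12$. At points where $u\ge T$ we have
\[
Q\le\alpha uf(u),\qquad S\le2uf(u),\qquad P\ge\Big(1-\frac{f(1/2)}{f(T)}\Big)(1-2C\lambda)\,uf(u).
\]
So $(N+\gamma)Q+C\lambda S\le\theta aP$ at these points once $\lambda$ is small. At points where $u<T$, Taylor's formula gives $Q+S\le Cv^2$. Thus \eqref{poh} implies
\[
(1-\theta)\,a\int_\Omega gP\le C\int_\Omega v^2 .
\]
Finally, let $\mu_1$ be the first Dirichlet eigenvalue of $-\Delta$. Since $v=Gh$, we have $\lambda\int gP=\int hv\ge\mu_1^s\int v^2$. Hence $\int v^2\le C\lambda\int v^2$, and $v=0$ when $\lambda$ is small. \hfill$\Box$

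\end{document}
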